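\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\title{High-Order Nonnegative Time Stepping for the Rough Heston Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct and analyze simulation schemes for the rough Heston model with Hurst index $H\in(0,1/2)$. They keep the variance nonnegative and the price a martingale, and each step uses one inverse Gaussian and one normal variable. On a uniform grid with step $\tau$, we correct finitely many weights of a second-order convolution quadrature so that it becomes monotone. For every $H$, the joint law of the price at any fixed set of grid dates then converges in total variation at the rate $O(\tau^2)$. On a graded grid with $N$ steps, a related construction has error $O(\exp(-cN^{1/9}))$. Neither result needs a Feller type condition or any smoothness of the payoff.
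\end{abstract}

\section{Introduction}
Let $T>0$, $\al\in(1/2,1)$ and $K(t)=t^{\al-1}/\Gamma(\al)$. The rough Heston model \cite{ER} describes a price $S$ and its variance $V$ by
\begin{equation}\label{model}
\begin{aligned}
dS_t&=S_t\sqrt{V_t}\,\big(\rho\,dW_t+\sqrt{1-\rho^2}\,dW_t^\perp\big),\\
V_t&=v+\int_0^tK(t-s)\big((\mu-\lambda V_s)\,ds+\nu\sqrt{V_s}\,dW_s\big).
\end{aligned}
\end{equation}
Here $W$ and $W^\perp$ are independent Brownian motions, $v,\mu,\lambda\ge0$, $v+\mu>0$, $\nu>0$ and $|\rho|<1$. The system has a weak solution with $V\ge0$, unique in law, and $S$ is a martingale \cite[Theorem 7.1]{ALP}. The Hurst index is $H=\al-1/2$, and market data suggest $H\approx0.1$ \cite{GJR}. We write $Y=\log(S/S_0)$.

Path dependent options are priced by simulating \eqref{model}, which is difficult because the kernel is singular and the square root is not Lipschitz. Existing methods fall roughly into two groups. The first discretizes \eqref{model} directly. Euler type schemes were shown to converge, without a rate, in \cite{RTY}, and a moment matching scheme was proposed in \cite{Gatheral}. The second replaces $K$ by a sum of exponentials \cite{AE}. The error of this replacement can be made very small \cite{BB1}, but the resulting diffusion must still be discretized \cite{BB2}, and the second-order schemes of \cite{Alfonsi} concern a fixed nonsingular kernel. The weak rate $\min(3H+1/2,1)$ of \cite{Gassiat,FSW} applies when the volatility is a smooth function of a Gaussian process, and does not cover \eqref{model}.

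The closest work is that of Abi Jaber and Attal \cite{AA}, which extends \cite{AJ}. They treat the integrated variance implicitly, so that its increments are inverse Gaussian and hence nonnegative, and they prove weak convergence without a rate. In the literature known to us, the following problem is open: \emph{find a nonnegative time stepping scheme for \eqref{model} with a provable weak order, in particular an order above one that does not deteriorate for small $H$.}

We solve it by transferring an idea of Jin, Li and Zhou \cite{JLZ} from the subdiffusion equation. They shift the backward Euler convolution quadrature by $\al\tau/2$, following \cite{Dimitrov}. They then add finitely many corrections, chosen so that the generating function remains accurate to second order, and control the singular solution by a contour integral, as in \cite{LST}. We use finitely many corrections for another purpose: to repair the \emph{signs} of the weights without changing the generating function to second order. A quadrature with the right signs can be realized exactly by inverse Gaussian variables, and its error for a fractional Riccati equation is then the weak error of the simulation.

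We obtain three results. Fix dates $0=T_0<T_1<\dots<T_m=T$. First, for each $\al$ we give an explicit monotone second-order convolution quadrature (Lemma \ref{lem:weights}). Second, when the dates lie on the grid, the associated scheme satisfies
\[
|\E\,G(S^N_{T_1},\dots,S^N_{T_m})-\E\,G(S_{T_1},\dots,S_{T_m})|\le c\tau^2\sup|G|
\]
for every bounded measurable $G$. This covers digital and discretely monitored barrier puts, and calls follow by parity. Third, on a graded grid $\tau^2$ can be replaced by $\exp(-cN^{1/9})$, so that accuracy $\epsilon$ costs only a power of $\log(1/\epsilon)$ operations per path. Both estimates are contained in Theorem \ref{thm:main}. The inverse Gaussian step is due to \cite{AJ,AA}. Our contribution is the choice of weights and the error analysis.

Section \ref{sec:scheme} derives the schemes, Section \ref{sec:conv} proves the estimates, and Section \ref{sec:ex} gives explicit examples. The letter $c$ stands for positive constants that may depend on the model and the dates, but not on the grid or on the transform variable.

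\section{The inverse Gaussian schemes}\label{sec:scheme}
\subsection{From a monotone quadrature to a simulation scheme}
Let $I^\al h=K*h$, with functions extended by zero to the left of their domain, and let
\[
F(u,\psi)=\tfrac12(u^2-u)+(\rho\nu u-\lambda)\psi+\tfrac12\nu^2\psi^2 .
\]
We use the following transform formula \cite[Theorem 7.1]{ALP}. If $u:[0,T]\to\mathrm i\mathbb R$ is $C^1$, then the Riccati equation
\begin{equation}\label{ric}
\psi=I^\al g,\qquad g(t)=F(u(t),\psi(t)),
\end{equation}
has a unique solution, and
\begin{equation}\label{cf}
\E\exp\Big(\int_0^Tu(T-t)\,dY_t\Big)=e^{\Phi},\qquad
\Phi=\int_0^T(vg+\mu\psi)\,dt=\int_0^Tb\,\psi\,dt,
\end{equation}
where $b(t)=\mu+v(T-t)^{-\al}/\Gamma(1-\al)$. Time runs backwards in \eqref{ric}, so we put
\[
s_k=T-T_{m-k},\qquad I_k=(s_k,s_{k+1}],\qquad X_k=Y_{T-s_k}-Y_{T-s_{k+1}}\quad(0\le k<m).
\]
In differential form, \eqref{ric} reads
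\begin{equation}\label{march}
\int_0^\infty\big(\psi(t)-\psi(t-\eta)\big)\,\Pi(d\eta)=g(t),\qquad
\Pi(d\eta)=\frac{\al\,\eta^{-1-\al}}{\Gamma(1-\al)}\,d\eta .
\end{equation}

A \emph{monotone quadrature} consists of nodes $0=t_0<t_1<\dots<t_N\le T$, weights $w_{nj}\ge0$ for $0\le j<n\le N$, and weights $b_n\ge0$. It replaces the left side of \eqref{march} by
\[
(D\psi)_n=\sum_{j=0}^{n-1}w_{nj}(\psi_n-\psi_j),\qquad\psi_0:=0,
\]
and $\Phi$ by $\sum_nb_n\psi_n$. We call it \emph{admissible}, with constants $c_0,c_1>0$, if for all $n$ and $k$
\begin{align}
&w_{n0}\ge c_0,&&\textstyle\sum_{j<n}w_{nj}(t_n-t_j)\le c_1,\label{A1}\\
&\textstyle\sum_nb_n\le c_1,&&\textstyle\sum_{t_n\in I_k}b_n(t_n-s_k)\ge c_0.\label{A2}
\end{align}

The simulation scheme is the transpose of this quadrature. Let $\sigma_n=\lambda+\sum_jw_{nj}$. For $n=N,N-1,\dots,1$, which is forward in physical time, set
\begin{equation}\label{scheme}
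\begin{aligned}
a_n&=b_n+\textstyle\sum_{i>n}w_{in}U_i,\qquad
U_n=\inf\{s\ge0:\sigma_ns-\nu B^n_s=a_n\},\\
Z_n&=(\sigma_nU_n-a_n)/\nu,\qquad
\Delta_n=-\tfrac12U_n+\rho Z_n+\sqrt{(1-\rho^2)U_n}\;G_n .
\end{aligned}
\end{equation}
The Brownian motions $B^n$ and the standard normal variables $G_n$ are all independent. Since the weights are nonnegative, $a_n\ge0$. Given the earlier steps, $U_n\ge0$ is inverse Gaussian with mean $a_n/\sigma_n$ and shape $a_n^2/\nu^2$ (it vanishes if $a_n=0$), and can be sampled exactly \cite{MSH}. The variables $U_n$, $Z_n$ and $\Delta_n$ play the roles of increments of $\int V dt$, $\int\sqrt V dW$ and $Y$. We define $X^N_k=\sum_{t_n\in I_k}\Delta_n$, and obtain $S^N_{T_1},\dots,S^N_{T_m}$ from $X^N$ as $S_{T_1},\dots,S_{T_m}$ are obtained from $X$. One path costs $O(N^2)$ operations.

\subsection{Corrected weights on a uniform grid}
The Crank--Nicolson quadrature of \cite{JLZ} has the symbol $(1-\xi)^\al/(1-\frac\al2(1-\xi))$. For $\al>1/2$ its coefficient of $\xi^2$ is positive, so it is not monotone. We start from a variant with the same shift (cf.\ \cite{Lubich,TZD}),
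\[
\tilde\delta(\xi)=(1-\xi)^\al\big(1+\tfrac\al2(1-\xi)\big)=\sum_{j\ge1}\tilde d_j(1-\xi^j).
\]
Writing $(1-\xi)^\al=1-\sum_{j\ge1}\gamma_j\xi^j$, where $0<\gamma_j\asymp j^{-1-\al}$, we find
\[
\tilde d_1=\frac{\al(3+\al)}2,\qquad
\tilde d_j=\gamma_{j-1}\Big(1-\frac{(1+\al)(2+\al)}{2j}\Big)\quad(j\ge2).
\]
Only $\tilde d_2=\al(2-3\al-\al^2)/4$ can be negative. Let $J\ge2$ be the least integer for which $\Sigma_J:=\sum_{j=2}^Jj(j-1)\tilde d_j\ge0$. It exists because the series diverges to $+\infty$. The corrected weights are
\begin{equation}\label{dj}
d_J=\frac{\Sigma_J}{J(J-1)},\qquad d_1=\sum_{j=1}^Jj\tilde d_j-Jd_J,\qquad
d_j=0\ \ (1<j<J),\qquad d_j=\tilde d_j\ \ (j>J).
\end{equation}

\begin{lemma}\label{lem:weights}
All $d_j$ are nonnegative, $d_1>0$, and $d_j\asymp j^{-1-\al}$ for $j>J$. The function $\delta(\xi)=\sum_{j\ge1}d_j(1-\xi^j)$ extends analytically to $\mathbb C\setminus[1,\infty)$, and
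\begin{equation}\label{symbol}
\delta(e^{-z})=z^\al(1+O(z^2))\qquad(z\to0,\ |\arg z|<\pi).
\end{equation}
\end{lemma}
\begin{proof}
If $J=2$, then $d=\tilde d$. If $J\ge3$, then $\Sigma_{J-1}<0$ gives $d_J<\tilde d_J$, and so
$d_1>\tilde d_1+2\tilde d_2=\al(5-2\al-\al^2)/2>0$. By \eqref{dj}, the finitely many differences $d_j-\tilde d_j$ satisfy $\sum j(d_j-\tilde d_j)=\sum j(j-1)(d_j-\tilde d_j)=0$. Hence $\delta-\tilde\delta$ is a polynomial, and it is $O(z^3)$ at $\xi=e^{-z}$. Finally,
$\tilde\delta(e^{-z})=z^\al(1-\frac\al2z+O(z^2))(1+\frac\al2z+O(z^2))$.
\end{proof}

The \emph{uniform scheme} is \eqref{scheme} with $\tau=T/N$, $t_n=(n-\frac12)\tau$ and
\begin{equation}\label{uniform}
w_{nj}=\tau^{-\al}d_{n-j}\ \ (j\ge1),\qquad w_{n0}=\tau^{-\al}\sum_{j\ge n}d_j,\qquad b_n=\tau(\mu+v\,w_{N+1-n,0}).
\end{equation}
Thus $D$ is the convolution with symbol $\tau^{-\al}\delta(\xi)$, and summing it gives
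\begin{equation}\label{sumD}
\sum_nb_n\psi_n=\tau\sum_n\big(v(D\psi)_n+\mu\psi_n\big).
\end{equation}
We have $w_{n0}\asymp(n\tau)^{-\al}$ and $\tau^{-\al}\sum_jd_j\min(j\tau,T)\le c$, so \eqref{A1} holds uniformly in $\tau$. Also $b_n\ge c\tau$ and $\sum b_n\le c$, so \eqref{A2} holds whenever the dates are multiples of $\tau$.

\subsection{Weights on a graded grid}
Higher accuracy requires matching more moments with nonnegative weights. The next lemma is of a classical type, cf.\ \cite{Wilson,Huybrechs}.

\begin{lemma}\label{lem:pos}
Let $\varpi$ be a probability measure on $[0,1]$ with density at least $\gamma>0$, and let $q\ge1$. Suppose that every point of $[0,1]$ lies within $\epsilon\le\gamma/(16q^4)$ of a given finite set. Then there is a rule with nonnegative weights on this set that is exact for $\varpi$ on polynomials of degree $q$.
\end{lemma}
\begin{proof}
By Farkas' lemma it suffices to show $\int\varphi\,d\varpi\ge0$ for each such polynomial $\varphi$ that is nonnegative on the set. Normalize $\max|\varphi|=1$. Markov's inequality gives $|\varphi'|\le2q^2$, so $\varphi\ge-2q^2\epsilon>-1$. Therefore $\varphi$ attains the value $1$, and $\varphi\ge1/2$ on an interval of length $1/(4q^2)$. Thus $\int\varphi\,d\varpi\ge\gamma/(8q^2)-2q^2\epsilon\ge0$.
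\end{proof}

Let $p$ be a large integer, $h=2^{-p}$, $L=p^5$, and let $\bar h$ be the power of two in $(p^{-4}/2,p^{-4}]$. Take the powers of two in $[h,\bar h]$, the multiples of $\bar h$ in $[0,1/2]$, and the reflections of all these points about $1/2$. Map this partition of $[0,1]$ affinely onto each $\overline{I_k}$. We call the resulting closed intervals \emph{elements}, and add one more, $[-s_1h,0]$. There are $O(p^4)$ elements, with lengths between $ch$ and $T\bar h$, and neighbors have comparable lengths. Except for the first element of $I_k$, no element of $I_k$ is longer than its distance to $s_k$. The same holds for the last element and $s_{k+1}$. Divide each element into $L$ equal cells. The cell endpoints in $(0,T]$ are the nodes, so $N\le cp^9$.

Suppose that $t_n$ lies in the element $E$ and is not its left endpoint. Let $E^-$ be the preceding element, and call $B_n=[\min E^-,t_n]$ the \emph{near field}. We discretize \eqref{march} at $t=t_n$ according to the position of $t_n-\eta$, using Lemma \ref{lem:pos} with $q=2p$.
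\begin{itemize}
\item On $B_n$, apply the lemma to the measure $\eta\,\Pi(d\eta)$ and the cell endpoints with $\eta>0$. Divide each weight by its value of $\eta$.
\item On each element to the left of $E^-$, apply the lemma to $\Pi$ and the cell endpoints of that element.
\item Assign the $\Pi$-mass of $t_n-\eta<-s_1h$ to $w_{n0}$, together with all weights at points $\le0$.
\end{itemize}
Weights at a shared endpoint are added. The $b_n$ are obtained by applying the lemma to $b(t)\,dt$ on each element in $[0,T]$ and discarding the weight at $0$.

In each application, the rescaled and normalized measure has density at least $c$, and the rescaled gaps are at most $c/L$. So the lemma applies for large $p$, and the weights can be found by linear programming. We call \eqref{scheme} with these weights the \emph{graded scheme}. We have $w_{n0}\ge\Pi([2T,\infty))$, and exactness on linear functions gives the other three conditions in \eqref{A1}--\eqref{A2}. From now on $c_0$ and $c_1$ are admissibility constants common to both schemes.

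\section{Convergence analysis}\label{sec:conv}
We compare the transforms of $X^N$ and $X$, and then invert. Put
\[
\eta_0=\frac{c_0}{8\nu^2},\qquad\varepsilon=\min\Big(1,\frac{c_0\eta_0}2,\frac{c_0}{8\nu}\Big).
\]
Let $u(t)=u_k=x_k+\mathrm iy_k$ on $I_k$, with $|x_k|\le\varepsilon$, and write $|y|=\max_k|y_k|$. These choices give
\begin{equation}\label{small}
F(x_k,\eta_0)\le c_0\eta_0,\qquad \rho\nu x_k-\lambda+\nu^2\eta_0\le c_0/4 .
\end{equation}
The letter $P$ denotes any quantity of the form $c(1+|y|)^{c}$, and may change from line to line. It is essential below that no constant grows exponentially in $|y|$.

\subsection{Solution representations}
Forward substitution shows that $D^{-1}$ has nonnegative entries, and \eqref{A1} gives $D^{-1}1\le1/c_0$.

\begin{lemma}\label{lem:stab}
Assume \eqref{A1}. If $(De)_n=A_ne_n+r_n$ with $\Re A_n\le c_0/2$, then $\|e\|_\infty\le2\|D^{-1}|r|\|_\infty$. For the uniform scheme also $\|e\|_1\le c\|r\|_1$, where $\|e\|_1=\tau\sum_n|e_n|$.
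\end{lemma}
\begin{proof}
Take moduli in $(\sum_jw_{nj}-A_n)e_n=\sum_jw_{nj}e_j+r_n$. This gives $D|e|\le\frac{c_0}2|e|+|r|$, and hence $|e|\le\frac{c_0}2D^{-1}|e|+D^{-1}|r|$. The norm of $D^{-1}$ on $\ell^\infty$ is at most $1/c_0$. For a convolution the norm on $\ell^1$ is the same.
\end{proof}

\begin{proposition}\label{prop:rep}
Assume \eqref{A1}. There is a solution $\psi^N$ of $(D\psi^N)_n=F(u(t_n),\psi^N_n)$ such that
\begin{equation}\label{bounds}
\Re\psi_n^N\le\eta_0,\qquad|\psi_n^N|\le c(1+|y|)^2,\qquad
\E\,e^{u\cdot X^N}=e^{\Phi_N},\quad\Phi_N=\sum_nb_n\psi^N_n .
\end{equation}
If \eqref{A2} holds too, then $\Re\Phi_N\le c-c'|y|$ with $c'>0$. If all $\sigma_n\ge\rho\nu$, then $\exp(\sum_{i>n}\Delta_i)$, $n=N,\dots,0$, is a martingale.
\end{proposition}
\begin{proof}
The hitting time in \eqref{scheme} has the conditional transform
\[
\E\,e^{wU_n}=\exp\big(a_n(\sigma_n-\sqrt{\sigma_n^2-2\nu^2w})/\nu^2\big),\qquad\Re w\le\sigma_n^2/(2\nu^2).
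\]
For complex numbers $u=x+\mathrm iy$ and $q$, put $\Lambda(u,q)=(\sigma_n-\rho\nu u)^2-\nu^2(u^2-u+2q)$. If $\Lambda(x,\Re q)\ge0$, integrating out $G_n$ and then $U_n$ gives
\begin{equation}\label{onestep}
\E\big[e^{u\Delta_n+qU_n}\,\big|\,\text{steps }i>n\big]=e^{a_nR_n(u,q)},\qquad
R_n(u,q)=\frac{\sigma_n-\rho\nu u-\sqrt{\Lambda(u,q)}}{\nu^2},
\end{equation}
with the principal square root. The martingale property follows from $R_n(1,0)=0$. The number $R=R_n(u,q)$ solves $(\sigma_n-\lambda)R=F(u,R)+q$. Hence the recursion
\[
\psi^N_n=R_n(u(t_n),q_n),\qquad q_n=\sum_{1\le j<n}w_{nj}\psi^N_j,
\]
solves the discrete Riccati equation.

We need a comparison principle. Write $u(t_n)=x+\mathrm iy$, and suppose that a real sequence $\bar\psi$ satisfies
\begin{equation}\label{super}
(D\bar\psi)_n\ge F(x,\bar\psi_n)-\tfrac12(1-\rho^2)y^2
\end{equation}
up to some index. We claim that $\Re\psi^N_n\le\bar\psi_n$ up to that index. By induction, the real quadratic
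\[
r\mapsto F(x,r)-\tfrac12(1-\rho^2)y^2+\Re q_n-(\sigma_n-\lambda)r
\]
is nonpositive at $r=\bar\psi_n$. Its discriminant is $\Re\Lambda(u(t_n),q_n)$, which is therefore nonnegative, and its smaller root is at most $\bar\psi_n$. That root is at least $\Re\psi^N_n$, because $\Re\sqrt\Lambda\ge\sqrt{\Re\Lambda}$. This proves the claim.

By \eqref{small}, $\bar\psi_n=\eta_0$ satisfies \eqref{super} even without its last term. So $\Re\psi^N_n\le\eta_0$, and the same argument without that term gives $\Lambda(x,\Re q_n)\ge0$. Lemma \ref{lem:stab}, with $A_n=\rho\nu u-\lambda+\nu^2\psi^N_n/2$ and $r_n=F(u,0)$, bounds $|\psi^N_n|$. Induction on $n$ and \eqref{onestep} give
\[
\E\Big[\exp\Big(\sum_{j\le n}u(t_j)\Delta_j\Big)\,\Big|\,\text{steps }i>n\Big]
=\exp\Big(\sum_{j\le n}\psi^N_j\Big(b_j+\sum_{i>n}w_{ij}U_i\Big)\Big).
\]
Integrability is seen by running the induction first for real $u$. The case $n=N$ completes \eqref{bounds}.

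For the decay, choose $k$ with $|y_k|=|y|$, and take $\bar\psi_n=\eta_0-M(t_n-s_k)_+$. For $t_n\le s_k$, \eqref{super} holds as before. For $t_n\in I_k$ we have $(D\bar\psi)_n\ge-c_1M$ and $F(x_k,\bar\psi_n)\le c(1+M^2)$. So \eqref{super} holds with $M=c''|y|$, if $c''$ is small and $|y|$ is large. Now \eqref{A2} gives $\Re\Phi_N\le c_1\eta_0-c_0M$. For bounded $|y|$ it suffices that $\Re\Phi_N\le c_1\eta_0$.
\end{proof}

The next lemma compares the discrete and continuous kernels by the contour method of \cite{JLZ,LST}. We write $[\xi^n]$ for a Taylor coefficient.

\begin{lemma}\label{lem:kernel}
Let $j\in\{1,2\}$, $l\in\{0,1,2\}$ and $\beta=j\al+l$. For $n\ge0$ with $n+l>0$,
\[
[\xi^n]\,\delta(\xi)^{-j}(1-\xi)^{-l}=\frac{(n+l/2)^{\beta-1}}{\Gamma(\beta)}+O\big((n+1)^{\beta-3}\big).
\]
\end{lemma}
\begin{proof}
For $|\xi|\le1$, $\xi\ne1$, we have $\Re\delta(\xi)\ge d_1(1-\Re\xi)>0$. By \eqref{symbol} and compactness, there is $\theta>\pi/2$ such that $\delta(e^{-z})\ne0$ whenever $z\ne0$, $|\arg z|\le\theta$ and $|\operatorname{Im}z|\le\pi$. Let $\mathcal C$ consist of the rays $\arg z=\pm\theta$, $|z|\ge1/(n+1)$, and the arc joining them through the right half plane. Put $f(z)=\delta(e^{-z})^{-j}(1-e^{-z})^{-l}$. By Cauchy's formula and the periodicity of $f$, the coefficient equals $\frac1{2\pi\mathrm i}\int e^{nz}f(z)\,dz$ over $\mathcal C\cap\{|\operatorname{Im}z|\le\pi\}$. On this set, \eqref{symbol} gives
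\[
|f(z)-e^{lz/2}z^{-\beta}|\le c|z|^{2-\beta},
\]
and the right side contributes $O((n+1)^{\beta-3})$. By Hankel's formula, the integral of $e^{(n+l/2)z}z^{-\beta}$ over all of $\mathcal C$ gives the main term. Its part with $|\operatorname{Im}z|>\pi$ is exponentially small in $n$.
\end{proof}

\begin{lemma}\label{lem:exist}
Equation \eqref{ric} has a unique continuous solution on $[0,T]$. It satisfies $\Re\psi\le\eta_0$, $|\psi|\le c(1+|y|)^2$ and $\|\psi\|_{C^\al(-\infty,T]}\le P$. If $x=0$, then $\E\,e^{u\cdot X}=e^\Phi$.
\end{lemma}
\begin{proof}
Use the weights \eqref{uniform}, for which \eqref{A1} holds whatever the dates. Let $\kappa_n=[\xi^n]\delta^{-1}$ and $K_\tau(t)=\tau^{\al-1}\kappa_{\lfloor t/\tau\rfloor}$. By Lemma \ref{lem:kernel}, $K_\tau\to K$ in $L^1(0,T)$. Let $g_\tau$ equal $F(u(t_n),\psi^N_n)$ on $((n-1)\tau,n\tau]$. Then $\psi^N_n=(K_\tau*g_\tau)(n\tau)$, and $|g_\tau|\le P$ by \eqref{bounds}. The functions $K*g_\tau$ are bounded by $P$ in $C^\al$, so a subsequence converges uniformly. Its limit solves \eqref{ric} and inherits the bounds. Uniqueness follows from Gronwall's inequality.

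If $x=0$, approximate $u$ boundedly and almost everywhere by imaginary $C^1$ functions. The stochastic integrals in \eqref{cf} converge in probability, and the solutions of \eqref{ric} converge uniformly by Gronwall's inequality.
\end{proof}

\subsection{Error analysis on the uniform grid}
The function $g$ is singular to the right of every $s_k$. We first split off the singular terms. Let $\omega_\beta(t)=t^\beta/\Gamma(1+\beta)$ for $t>0$ and $\omega_\beta(t)=0$ for $t\le0$. Thus $K=\omega_{\al-1}$ and $I^\al\omega_\beta=\omega_{\beta+\al}$. Put
\[
A(t)=\rho\nu u(t)-\lambda+\nu^2\psi(t),\qquad A_k=A(s_k+),\qquad J_k=g(s_k+)-g(s_k-).
\]
Lemma \ref{lem:exist} gives $|A|,|J_k|\le P$ and
\begin{equation}\label{Ak}
|A(t)-A_k|\le P(t-s_k)^\al\qquad(s_k<t\le T).
\end{equation}

\begin{lemma}\label{lem:split}
There is a complex measure $\varpi$ on $[0,T)$, of total variation at most $P$, such that
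\[
g=\sum_kJ_k(\omega_0+A_k\omega_\al)(\cdot-s_k)+f,\qquad f(t)=\int\omega_1(t-s)\,\varpi(ds).
\]
\end{lemma}
\begin{proof}
Norms are taken on $(-\infty,T)$. For $\zeta$ vanishing on the negative axis, let
$[\zeta]_{s,q}=\sup_{\eta>0}\eta^{-s}\|\zeta-\zeta(\cdot-\eta)\|_{L^q}$. Thus $[\zeta]_{1,1}$ is the essential variation of $\zeta$, and $[\zeta]_{\al,1}\le c[\zeta]_{1,1}$. We use two facts:
\begin{equation}\label{smooth}
[I^\al\zeta]_{\al,1}\le c\|\zeta\|_{L^1},\qquad\|(I^\al\zeta)'\|_{L^q}\le c[\zeta]_{\al,q}\quad(q=1,\infty).
\end{equation}
The first holds because $[K]_{\al,1}<\infty$. The second follows by mollification from Marchaud's formula
\[
(I^\al\zeta)'(t)=\frac{1-\al}{\Gamma(\al)}\int_0^\infty(\zeta(t)-\zeta(t-\eta))\,\eta^{\al-2}\,d\eta,
\]
since $2\al-2>-1$.

The function $g_1=g-\sum_kJ_k\omega_0(\cdot-s_k)$ is continuous, with $[g_1]_{\al,\infty}\le P$. Hence $\varphi=(I^\al g_1)'$ satisfies $|\varphi|\le P$, and $\psi$ is absolutely continuous with $\psi'=\sum_kJ_kK(\cdot-s_k)+\varphi$. In particular $[A]_{1,1}\le P$. Define $f$ by the first identity of the lemma. From $g_1'=A\psi'$ we get
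\begin{equation}\label{boot}
f'=\sum_kJ_k(A-A_k)K(\cdot-s_k)+A\varphi,\qquad
\varphi=\sum_kJ_kA_k\omega_{2\al-1}(\cdot-s_k)+I^\al f'.
\end{equation}
Both sums have variation at most $P$. For the second, note that $2\al-1>0$. The $k$th term of the first tends to zero at $s_k$ by \eqref{Ak}, and its derivative is at most $P(t-s_k)^{2\al-2}$ on $I_k$. From $s_{k+1}$ on, it is a product of functions of bounded variation.

So $|f'|\le P$, and \eqref{boot} gives $[f']_{s,1}\le P(1+[I^\al f']_{s,1})$ for $s=\al$ and $s=1$. The first part of \eqref{smooth} now yields $[f']_{\al,1}\le P$, and then the second part yields $[f']_{1,1}\le P$. Take $\varpi=df'$.
\end{proof}

Next we apply the quadrature to each term of this splitting. Sequences are extended by zero to $n\le0$. Let $\Omega^j=D^{-j}1$ and $\vartheta^j_n=\Omega^j_n-\omega_{j\al}(t_n)$. Lemma \ref{lem:kernel}, with $l=1$ and $l=2$, gives for $j=1,2$
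\begin{equation}\label{layer}
|\vartheta^j_n|\le c\tau^2t_n^{j\al-2},\qquad
\Big|\tau\sum_{n=1}^M\Omega^j_n-\omega_{1+j\al}(M\tau)\Big|\le c\tau^2(M\tau)^{j\al-1}.
\end{equation}
Note that $\|\vartheta^1\|_1$ is only bounded by $c\tau^{1+\al}$. This layer must therefore be carried along in the proof, and cannot be treated as a truncation error.

\begin{lemma}\label{lem:ramp}
For $f$ as in Lemma \ref{lem:split}, $\|D^{-1}(f(t_\cdot))-(I^\al f)(t_\cdot)\|_1\le P\tau^2$.
\end{lemma}
\begin{proof}
It suffices to obtain the bound $c\tau^2$ for $f=\omega_1(\cdot-s)$. First let $s=(i-\frac12)\tau$ with an integer $i\ge0$. The samples of $f$ are $\tau(n-i)_+$. By Lemma \ref{lem:kernel} with $(j,l)=(1,2)$, the error at $t_n$ is $O(\tau^{1+\al}(n-i)^{\al-1})$ for $n>i$, and it vanishes for $n\le i$. For $s$ between $(i-\frac12)\tau$ and $(i+\frac12)\tau$, the samples depend linearly on $s$. The exact value $\omega_{1+\al}(t_n-s)$ differs from its linear interpolant in $s$ by a term of the same size. Summation over $n$ finishes the proof.
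\end{proof}

\begin{theorem}\label{thm:uniform}
For the uniform scheme, with $s_k=n_k\tau$ and integers $n_k$, we have $|\Phi_N-\Phi|\le P\tau^2$.
\end{theorem}
\begin{proof}
Define
\[
\tilde g_n=\sum_kJ_k\big(\Omega^0_{n-n_k}+A_k\Omega^1_{n-n_k}\big)+f(t_n)
=g(t_n)+\sum_kJ_kA_k\vartheta^1_{n-n_k},\qquad\tilde\psi=D^{-1}\tilde g .
\]
By \eqref{layer}, Lemma \ref{lem:ramp} and $2\al-2>-1$,
\[
\tilde\psi_n=\psi(t_n)+\ell_n+\ell'_n,\qquad\ell_n=\sum_kJ_k\vartheta^1_{n-n_k},\qquad\|\ell'\|_1\le P\tau^2 .
\]
In particular $\|\ell+\ell'\|_\infty\le P\tau^\al$. Since $F$ is quadratic, the residual $r_n=(D\tilde\psi)_n-F(u(t_n),\tilde\psi_n)$ equals
\[
r_n=\sum_kJ_k\big(A_k-A(t_n)\big)\vartheta^1_{n-n_k}-A(t_n)\ell'_n-\tfrac12\nu^2(\ell_n+\ell_n')^2 .
\]
The leading part of the layer has cancelled. By \eqref{Ak} and \eqref{layer}, the $k$th term of the sum is at most $P\tau^2(t_n-s_k)^{2\al-2}$. Moreover $\|\ell^2\|_1\le P\tau^{1+2\al}\le P\tau^2$. Thus $\|r\|_1\le P\tau^2$.

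The difference $e=\psi^N-\tilde\psi$ solves $De=\tilde Ae-r$, where $\tilde A=\rho\nu u-\lambda+\nu^2(\psi^N+\tilde\psi)/2$. If $\|\ell+\ell'\|_\infty>c_0/(2\nu^2)$, then $1\le P\tau^\al$. In this case $1\le P\tau^2$ with a larger $P$, and the assertion follows from $|\Phi_N|+|\Phi|\le P$. Otherwise \eqref{small} gives $\Re\tilde A\le c_0/2$, and Lemma \ref{lem:stab} gives $\|e\|_1+\|De\|_1\le P\tau^2$. By \eqref{sumD},
\[
\Phi_N=\tau\sum_n(v\tilde g_n+\mu\tilde\psi_n)+O(P\tau^2).
\]
The terms containing $\Omega^0$ sum exactly to their integrals. Those containing $\Omega^1$ and $\Omega^2$ do so up to $P\tau^2$, by \eqref{layer} with $M\tau=T-s_k$. By Lemma \ref{lem:ramp}, what remains is the midpoint rule for $vf+\mu I^\al f$, up to $P\tau^2$. The derivative of this function has variation at most $P$, so the midpoint error is at most $P\tau^2$.
\end{proof}

\subsection{Error analysis on the graded grid}
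\begin{lemma}\label{lem:analytic}
Let $R=c(1+|y|)^{-2/\al}$ with $c$ small. For $t\in I_k$, the restriction of $\psi$ to $I_k$ extends analytically to the open disc with center $t$ and radius $\min(t-s_k,R/2)$, and is bounded there by $P$.
\end{lemma}
\begin{proof}
Let $Q=c(1+|y|)^2\ge1$ bound $|\psi|$, so that $|g|\le cQ^2$. For $t'\in[s_k,s_{k+1})$, consider on the half disc $|z-t'|\le R$, $\Re z\ge t'$ the equation
\[
\Psi(z)=\int_0^{t'}K(z-s)g(s)\,ds+\int_{t'}^zK(z-s)F(u_k,\Psi(s))\,ds,
\]
with the last integral taken along a segment. The first term is analytic in the interior, and differs from $\psi(t')$ by at most $cQ^2R^\al$. For $|\Psi|\le2Q$, the function $F$ is bounded by $cQ^2$ and has Lipschitz constant $cQ$. If $QR^\al$ is small, the right side is thus a contraction on the continuous functions that are analytic in the interior and bounded by $2Q$. By uniqueness, the fixed point agrees with $\psi$ at the points of $I_k$ in the half disc. Take $t'=t-\min(t-s_k,R/2)$.
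\end{proof}

\begin{theorem}\label{thm:graded}
For the graded scheme with $p$ large and $|y|\le p$, we have $|\Phi_N-\Phi|\le ce^{-c'p}$ with $c'>0$.
\end{theorem}
\begin{proof}
Call an interval $B\subset I_k$ \emph{regular} if it is an element other than the first, or a near field contained in two such elements. If $B$ has midpoint $t$ and half length $a$, then $a\le\frac35(t-s_k)$. Also $a\le T\bar h\le\frac3{10}R$ for large $p$, because $2/\al<4$. By Lemma \ref{lem:analytic} and $p(3/5)^{2p}\le ch$, the Taylor polynomial $\varphi$ of degree $2p$ at $t$ satisfies
\begin{equation}\label{taylor}
\|\psi-\varphi\|_{L^\infty(B)}+a\|(\psi-\varphi)'\|_{L^\infty(B)}\le Ph .
\end{equation}

Let $r_n=g(t_n)-(D(\psi(t_\cdot)))_n$. Formula \eqref{march} holds at each node, since $\psi$ is smooth to the left of it. We claim that
\begin{equation}\label{trunc}
|r_n|\le PLh^{1-\al}(t_n-s_k+h)^{-\al}\qquad(t_n\in I_k).
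\end{equation}

Suppose first that $t_n$ lies beyond the first two elements of $I_k$, so that $B_n$ is regular. The near field rule is exact on $\varphi$. Both the rule and the integral are bounded by the Lipschitz constant of their argument times $\int_0^{|B_n|}\eta\,\Pi(d\eta)$. By \eqref{taylor}, the error on $B_n$ is at most $Ph|B_n|^{-\al}\le Ph^{1-\al}$. The regular elements to the left of $B_n$ have total mass at most $ch^{-\al}$, and so they also contribute at most $Ph^{1-\al}$. On the first element of any $I_j$ with $j\le k$, the oscillation of $\psi$ is at most $Ph^\al$, and the mass is at most $c(t_n-s_k+h)^{-\al}$. The negative axis contributes no error. Since $h^\al\le h^{1-\al}$, \eqref{trunc} follows.

If $t_n$ lies in the first two elements, we use only $|g|\le P$ and $\|\psi\|_{C^\al}\le P$. In the near field the lags $\eta$ are at least $ch/L$, and $|B_n|\le ch$. Its contribution to $D\psi$ is therefore at most $P(h/L)^{\al-1}h^{1-\al}\le PL$. On each earlier element the lags are comparable and the mass is reproduced exactly. These elements contribute at most $P\int_{ch}^{2T}\eta^\al\,\Pi(d\eta)\le Pp$, and the rest of the negative axis at most $P$. Thus $|r_n|\le PL$, which implies \eqref{trunc} because $t_n-s_k\le ch$.

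Now let $\chi_n=k+1$ for $t_n\in I_k$. Then $(D\chi)_n$ is at least the total weight on points $\le s_k$, which is at least $c(t_n-s_k+h)^{-\al}$. Hence $D^{-1}|r|\le PLh^{1-\al}$. The error $e_n=\psi^N_n-\psi(t_n)$ satisfies $De=\tilde Ae+r$, with $\tilde A=\rho\nu u-\lambda+\nu^2(\psi^N+\psi)/2$ and $\Re\tilde A\le c_0/4$. Lemma \ref{lem:stab} gives $\|e\|_\infty\le PLh^{1-\al}$.

Finally, \eqref{taylor} on regular elements and H\"older continuity on the others give $|\sum_nb_n\psi(t_n)-\int b\psi|\le Ph^\al$. Since $PL\le cp^{c}$ and $h=2^{-p}$, the proof is complete.
\end{proof}

\subsection{The error in total variation}
We can now state the main result. Here $|\xi|_1=\sum_k|\xi_k|$.

\begin{theorem}\label{thm:main}
Let $\al\in(1/2,1)$, and fix the parameters in \eqref{model} and the dates $T_1,\dots,T_m$. Consider either
\begin{itemize}
\item[(i)] the uniform scheme, with all dates multiples of $\tau$, and put $\epsilon_N=\tau^2$; or
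\item[(ii)] the graded scheme with $p$ large, and put $\epsilon_N=\exp(-c'N^{1/9})$ with a suitable $c'>0$.
\end{itemize}
Then $X^N$ and $X$ have continuous densities $\varrho_N$ and $\varrho$, and
\begin{equation}\label{dens}
|\varrho_N(\xi)-\varrho(\xi)|\le c\,\epsilon_N\,e^{-\varepsilon|\xi|_1/2}\qquad(\xi\in\mathbb R^m).
\end{equation}
Consequently $|\E\,G(X^N)-\E\,G(X)|\le c\,\epsilon_N$ for every measurable $G$ with $|G(\xi)|\le e^{\varepsilon|\xi|_1/4}$. In particular, the total variation distance is at most $c\,\epsilon_N$.
\end{theorem}
\begin{proof}
By Theorems \ref{thm:uniform} and \ref{thm:graded}, $\Phi_N\to\Phi$ for each fixed $u$. So $\Re\Phi\le c-c'|y|$ as well. Taking $x=0$ and using Lemma \ref{lem:exist}, we see that $X^N\to X$ in law. By Proposition \ref{prop:rep}, $\E\,e^{x\cdot X^N}\le c$ for $|x_k|\le\varepsilon$. Uniform integrability therefore gives $\E\,e^{u\cdot X}=e^\Phi$ for $|x_k|\le\varepsilon/2$.

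We have $|e^{\Phi_N}-e^\Phi|\le c\min(1,|\Phi_N-\Phi|)\,e^{-c'|y|}$. In case (i), apply Theorem \ref{thm:uniform}. In case (ii), apply Theorem \ref{thm:graded} for $|y|\le p$, use $e^{-c'|y|}\le e^{-c'p/2}e^{-c'|y|/2}$ for $|y|>p$, and recall that $N\le cp^9$. In both cases
\[
\int_{\mathbb R^m}|e^{\Phi_N}-e^\Phi|\,dy\le c\,\epsilon_N .
\]
Both transforms are integrable in $y$, so the densities exist and are continuous. Fourier inversion gives $e^{x\cdot\xi}|\varrho_N(\xi)-\varrho(\xi)|\le c\,\epsilon_N$. Choosing $x_k=\frac\varepsilon2\operatorname{sign}\xi_k$ proves \eqref{dens}, and the other assertions follow by integration.
\end{proof}

\begin{remark}
The condition $\sigma_n\ge\rho\nu$ of Proposition \ref{prop:rep} always holds if $\rho\le0$. Otherwise it holds on fine grids, since $\sigma_n\ge c\tau^{-\al}$ for the uniform scheme and $\sigma_n\ge c\bar h^{-\al}$ for the graded one. Then $\E\,S^N_{T_k}=\E\,S_{T_k}=S_0$. The bound $c\,\epsilon_N$ thus extends to any bounded payoff plus a linear function of the prices, which includes European and discrete Asian calls.
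\end{remark}

\section{Examples and discussions}\label{sec:ex}
The examples below are exact calculations. We do not report Monte Carlo experiments.

\begin{example}\upshape
For $\al\le(\sqrt{17}-3)/2\approx0.56$ we have $\tilde d_2\ge0$, and no correction is needed. Beyond this value, $J=3$ as long as $\al^3+\al^2-10\al+6\ge0$, which includes all $H\le0.17$. For $H=0.1$,
\[
\delta(\xi)=(1-\xi)^{0.6}(1.3-0.3\,\xi)-0.008\,(1-\xi)^3,
\]
and the first weights are as follows.
\begin{center}
\begin{tabular}{|c|cccc|}\hline
$j$&1&2&3&4\\\hline
$\tilde d_j$&$1.08$&$-0.024$&$0.0368$&$0.02688$\\
$d_j$&$1.056$&$0$&$0.0288$&$0.02688$\\\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}\upshape
The order two in \eqref{dens} cannot be raised for the uniform scheme. Let $\lambda=0$ and $\mu>0$. Since $\E\,Z_n=0$, we have $\E\,U_{N+1-n}=\tau(v+\mu\Omega^1_n)$. One more term in \eqref{symbol} gives
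\[
\delta(e^{-z})^{-1}(1-e^{-z})^{-2}=e^zz^{-2-\al}\Big(1+\frac{(3\al-1)(\al+2)}{24}z^2+O(|z|^{3-\al})\Big).
\]
The proof of Lemma \ref{lem:kernel} then yields
\[
\E\log S^N_T-\E\log S_T=-\frac{\mu(3\al-1)(\al+2)T^{\al-1}}{48\,\Gamma(\al)}\,\tau^2+O(\tau^{3-\al}).
\]
\end{example}

The construction depends on roughness. For $\al=1$, nonnegative weights with $\sum d_j(1-e^{-jz})=z+O(z^3)$ would need $\sum j^2d_j=0$, which is impossible. This is a form of the Bolley--Crouzeix barrier \cite{BC}. For $\al<1$ the second moment of $\Pi$ is infinite, and \eqref{dj} draws on it to remove the negative weight. Accordingly $J\to\infty$ as $\al\to1$.

Our constants are not uniform in $\al$ or in the set of dates, so continuously monitored payoffs are not covered. The graded scheme is meant as a complexity result, and we have not optimized the exponent $1/9$. The uniform scheme is the one intended for computation.

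\section{Conclusion}
Every monotone quadrature for the fractional Riccati equation defines a nonnegative simulation scheme for the rough Heston model, whose transform it computes exactly. Finitely many corrections make a shifted convolution quadrature monotone while keeping its order. This gives second-order convergence in total variation on uniform grids for all $H\in(0,1/2)$. On graded grids, matching more moments gives convergence faster than any power of the number of steps.

\end{document}
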